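# An irreducible Poisson monoid with no quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an irreducible affine Poisson monoid of dimension 6 whose bialgebra of functions has no quantization, even modulo $\hbar^3$. Its Poisson algebra, its group of units and its normalization can all be quantized. The obstruction is a cubic term that every quantization adds to the commutator of two central elements of the tangent Lie bialgebra.

Throughout, $\mathbf k$ is a field of characteristic $0$.

## Introduction

This paper gives a negative answer to the quantization problem for irreducible Poisson monoids.

The corresponding problems for groups, raised by Drinfeld [Dr], have positive answers. Etingof and Kazhdan quantized Lie bialgebras and Poisson algebraic groups [EK1, EK2]. Enriquez and Halbout quantized coboundary Lie bialgebras and showed that quantization is compatible with twists [EH]. Pulmann and Ševera quantized all commutative Poisson Hopf algebras, with no smoothness or finiteness assumption [PS].

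The definition of a quantization does not involve the antipode. Moreover, the group of units of an irreducible algebraic monoid is dense and can always be quantized. One may therefore ask whether these theorems extend to irreducible monoids.

Let us state the problem precisely. A *Poisson bialgebra* is a commutative bialgebra $B$ with a Poisson bracket for which $\Delta:B\to B\otimes B$ is a Poisson map. If $B$ is finitely generated, we call $\operatorname{Spec}B$ a *Poisson monoid*. For $n\ge2$, a *quantization modulo $\hbar^n$* is a bialgebra $B_\hbar$ over $\mathbf k[\hbar]/(\hbar^n)$, free as a module, with a bialgebra isomorphism $B_\hbar/\hbar B_\hbar\simeq B$ such that
$$fg-gf\equiv\hbar\{f,g\}\pmod{\hbar^2}.$$
Both the product and the coproduct may be deformed. A quantization modulo $\hbar^2$ always exists: keep $\Delta$ and use the product $fg+\frac\hbar2\{f,g\}$.

**Theorem.** *There is an irreducible Poisson monoid $M$ of dimension $6$ with the following properties.*

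1. *The group of units of $M$ and the normalization of $M$ have bialgebra quantizations to all orders.*
2. *The Poisson algebra $\mathcal O(M)$ has a quantization to all orders as an associative algebra.*
3. *The Poisson bialgebra $\mathcal O(M)$ has no quantization modulo $\hbar^3$.*

Mathieu found Poisson algebras with no quantization [M], and Willwacher found a zero of a polynomial Poisson structure that does not deform to a character [W]. By (2), our example does not come from a non-quantizable algebra.

The closest earlier work is that of Brown, Gilmartin and Zhang [BGZ]. They constructed a connected Hopf algebra that is not an enveloping algebra, using a relation $[z,w]=c^3/3$. Our Lie bialgebra is the classical limit of their example, enlarged by a central line, and the cubic term is theirs. What is added here is the monoid, together with a proof that no choice of quantization can accommodate this term.

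The result has a limited scope. It is a counterexample marking a boundary of the theorems of [EK1, EH, PS], and it is a smaller result than those theorems. Our monoid is not normal. We do not decide the problem for normal or smooth irreducible monoids.

The proof has three steps:

(a) We construct $M$ so that its distributions map onto a finite-dimensional algebra $A$. In $A$, two central tangent vectors $z,w$ vanish, while the cube of a third vector $c$ does not.

(b) We show that in any quantization, the commutator of suitable lifts of $z$ and $w$ contains the term $\hbar^2c^3/12$.

(c) We show that any quantization deforms $A$, and that the relation in (b) cannot hold in a deformation of $A$.

Section 1 carries out step (a) and proves (1) and (2). Section 2 contains step (b). Section 3 contains step (c), and ends with a comparison with the coboundary case.

### Notation

We set $K=\mathbf k[\hbar]/(\hbar^3)$ and $x\wedge y=x\otimes y-y\otimes x$. The dual of a bialgebra is an algebra under convolution, whose unit $1$ is the counit. For a linear form $x$ on a bialgebra, we define bilinear forms
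$$\nabla x(f,g)=x(fg),\qquad x^{\circ}=x\otimes1+1\otimes x,\qquad \bar\nabla x=\nabla x-x^{\circ}.$$
Since the coproduct is multiplicative, $\nabla$ is a morphism of convolution algebras.

## 1. The monoid

### 1.1. A Poisson group and its quantization

Let $P=\mathbf k[\alpha,\beta,\gamma,\zeta,\omega]$. We give $\alpha,\beta,\gamma,\zeta,\omega$ the weights $1,1,2,3,3$. Declare $\alpha,\beta,\zeta,\omega$ to be primitive, and set
$$\Delta\gamma=\gamma\otimes1+1\otimes\gamma+\alpha\otimes\beta .\tag{1}$$
Then $P$ is a graded Hopf algebra. Its spectrum $N$ is the product of the Heisenberg group and $\mathbb G_a^2$.

Let $P_\hbar$ be the $\mathbf k[\hbar]$-algebra on the same generators, with relations
$$[\gamma,\alpha]=\hbar\zeta,\qquad[\gamma,\beta]=\hbar\omega,$$
all other pairs of generators commuting. It is the enveloping algebra of a Lie algebra that is free over $\mathbf k[\hbar]$, so the ordered monomials form a basis. It is graded by weight, with $\hbar$ of weight $0$.

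Since $\alpha\otimes\beta$ commutes with $\Delta\alpha$ and $\Delta\beta$, the same formulas for $\Delta$ respect the relations. Hence $P_\hbar$ is a bialgebra. It quantizes the multiplicative Poisson bracket on $P$ whose only nonzero values on generators are, up to antisymmetry,
$$\{\gamma,\alpha\}=\zeta,\qquad\{\gamma,\beta\}=\omega .$$

Adjoin a central invertible grouplike element $t$. Then $P_\hbar[t^{\pm1}]$ quantizes the Poisson group $G=\mathbb G_m\times N$, whose algebra of functions is $P[t^{\pm1}]$.

### 1.2. Two sub-bialgebras

Let $P_{\le m}$ be the span of the monomials of weight at most $m$. It is a subcoalgebra of $P$. The product and the bracket both send $P_{\le m}\otimes P_{\le m'}$ to $P_{\le m+m'}$. Thus
$$R=\bigoplus_{n\ge0}R_n,\qquad R_n=t^nP_{\le6n},$$
is a Poisson sub-bialgebra of $\mathcal O(G)$. It is the sixth Veronese subring of a polynomial ring with weights $1,1,1,2,3,3$, so it is finitely generated and normal.

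We now shrink its component of degree one. Set
$$B=\bigoplus_{n\ge0}B_n,\qquad B_1=t\,\mathbf k[\alpha,\beta,\gamma]_{\le6},\qquad B_n=R_n\quad(n\ne1).\tag{2}$$

**Proposition 1.1.** *$B$ is a finitely generated Poisson sub-bialgebra of $R$. The monoid $M=\operatorname{Spec}B$ is irreducible of dimension $6$, with group of units $G$ and normalization $\operatorname{Spec}R$. It satisfies statements* (1) *and* (2) *of the Theorem.*

*Proof.* By (1), $B_1$ is a subcoalgebra. We have $B_0=\mathbf k$. Products and brackets of elements of positive degree have degree at least $2$, where $B$ and $R$ agree. So $B$ is a Poisson sub-bialgebra.

Since $B$ has finite codimension in $R$, the $B$-module $R$ is finite. By the Artin–Tate lemma, $B$ is finitely generated. We have $t\in B$ and $B[t^{-1}]=P[t^{\pm1}]$. Therefore $B$ is a domain of dimension $6$ with normalization $R$, and $G$ is the open subset $t\ne0$ of $M$. The character $t$ cannot vanish on a unit, so $G$ is the group of units.

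The group $G$ was quantized in §1.1. The bialgebra
$$R_\hbar=\bigoplus_{n\ge0} t^n(P_\hbar)_{\le6n}$$
quantizes $R$. Replace its component of degree one by $t$ times the span of the ordered monomials in $\alpha,\beta,\gamma$ of weight at most $6$. For the same degree reason as above, the result is a subalgebra of $R_\hbar$. It quantizes the Poisson algebra $B$. ∎

### 1.3. The tangent Lie bialgebra

Let
$$\mathfrak g=\{x\in B^*:\bar\nabla x=0\}$$
be the tangent space of $M$ at the identity. It is the Lie algebra of $G$. It has a basis $s,a,b,c,z,w$, given by the partial derivatives at the identity with respect to $t,\alpha,\beta,\gamma,\zeta,\omega$. The only nonzero Lie bracket of basis elements is, up to antisymmetry, $[a,b]=c$.

The cobracket is defined by $\delta(x)(f,g)=x(\{f,g\})$. Writing $p_x=\frac12\delta(x)$, we have
$$p_z=\tfrac12\,c\wedge a,\qquad p_w=\tfrac12\,c\wedge b,\qquad p_s=p_a=p_b=p_c=0.\tag{3}$$

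We shall use two properties of these elements.

First, $c,z,w$ are central in the whole algebra $B^*$. Indeed, $(z\otimes\mathrm{id})\Delta$ and $(\mathrm{id}\otimes z)\Delta$ both equal $\partial/\partial\zeta$, and the same argument applies to $c$ and $w$. It also shows that $z^\circ$ and $w^\circ$ are central in $(B\otimes B)^*$.

Second, since $c$ is central and $[\mathfrak g,\mathfrak g]=\mathbf kc$,
$$[x^\circ,p_z]=[x^\circ,p_w]=0\qquad(x\in\mathfrak g).\tag{4}$$

### 1.4. The algebra $A$

Let $A=B_1^*$, and let $\rho:B^*\to A$ be the restriction map. It is a morphism of algebras.

The enveloping algebra of the Heisenberg Lie algebra $\langle a,b,c\rangle$ is the graded dual of $\mathbf k[\alpha,\beta,\gamma]$. Hence $A$ is its quotient by the elements of weight greater than $6$. In particular, $A=A_0\oplus\dots\oplus A_6$ is graded and is generated by $a,b\in A_1$. We keep the names $a,b,c$ for their images in $A$. Then
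$$\rho(s)=1,\qquad \ker(\rho|_{\mathfrak g})=\langle z,w\rangle,\qquad \rho(\mathfrak g)\subset A_0\oplus A_1\oplus A_2,\qquad 0\ne c^3\in A_6 .\tag{5}$$

**Lemma 1.2.** *Let $v\in A$ satisfy $[v,a],[v,b]\in\rho(\mathfrak g)$. Then $v$ is the sum of a central element and a linear combination of $a$ and $b$.*

*Proof.* Write $v=\sum v_j$ with $v_j\in A_j$. For $j\ge2$, the elements $[v_j,a]$ and $[v_j,b]$ have weight at least $3$, so they vanish by (5). Thus $v_j$ is central. Finally, $v_0$ is a scalar and $v_1\in\langle a,b\rangle$. ∎

## 2. A second-order identity

From now on, suppose that $B_\hbar$ is a quantization of $B$ modulo $\hbar^3$. Consider the convolution algebras
$$D=\operatorname{Hom}_K(B_\hbar,K),\qquad D^{(2)}=\operatorname{Hom}_K(B_\hbar\otimes_KB_\hbar,K).$$
They are free $K$-modules, with reductions $B^*$ and $(B\otimes B)^*$ modulo $\hbar$. An expression $\hbar^2u$ depends only on the reduction of $u$, and we use this without further mention.

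### 2.1. Lifts of tangent vectors

**Lemma 2.1.** *There is a linear lift $\mathfrak g\to D$, $x\mapsto\tilde x$, such that*
$$\nabla\tilde x=\tilde x^\circ+\hbar\,\tilde p_x+\hbar^2q_x\tag{6}$$
*for some $q_x\in(B\otimes B)^*$. Here $\tilde p_x$ is obtained by lifting both tensor factors of $p_x$.*

*Proof.* The identity is a smooth point of $M$. Therefore the Hochschild cohomology of $B$ with coefficients in the counit is
$$H^\bullet(B,\mathbf k)=\operatorname{Ext}_B^\bullet(\mathbf k,\mathbf k)=\wedge^\bullet\mathfrak g .$$
As 2-coboundaries are symmetric, every 2-cocycle $\varphi$ is cohomologous to $\frac12(\varphi-\varphi^{21})$.

Take any lift $x'$ of $x\in\mathfrak g$. Then $\bar\nabla x'\equiv\hbar\varphi\pmod{\hbar^2}$ for some bilinear form $\varphi$ on $B$. Associativity of $B_\hbar$ shows that $\varphi$ is a 2-cocycle. The condition on commutators gives $\varphi-\varphi^{21}=\delta(x)$.

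Replacing $x'$ by $x'+\hbar y$ adds the coboundary $\bar\nabla y$ to $\varphi$. We can therefore arrange that $\varphi=p_x$. Do this for a basis of $\mathfrak g$ and extend linearly. ∎

We fix such a lift.

**Lemma 2.2.** *There are linear maps $d_z,d_w:\mathfrak g\to\mathfrak g$ such that, for all $x\in\mathfrak g$,*
$$[\tilde z,\tilde x]\equiv\hbar\,d_z(x),\qquad[\tilde w,\tilde x]\equiv\hbar\,d_w(x)\pmod{\hbar^2}.$$

*Proof.* Since $z$ is central in $B^*$, we have $[\tilde z,\tilde x]\equiv\hbar v\pmod{\hbar^2}$ for a unique $v\in B^*$. Apply the algebra morphism $\nabla$ and use (6). This gives
$$\bar\nabla v=[z^\circ,p_x]+[p_z,x^\circ].$$
The first term vanishes because $z^\circ$ is central, and the second vanishes by (4). So $v\in\mathfrak g$. The proof for $w$ is the same. ∎

We let $d_z$ act on $\mathfrak g\otimes\mathfrak g$ as $d_z\otimes\mathrm{id}+\mathrm{id}\otimes d_z$, and likewise for $d_w$.

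### 2.2. The commutator of $\tilde z$ and $\tilde w$

**Proposition 2.3.** *Put $y=d_z(w)$. Then*
$$p_y=d_z(p_w)-d_w(p_z),\tag{7}$$
*and there is $x\in\mathfrak g$ such that*
$$[\tilde z,\tilde w]=\hbar\,\tilde y+\hbar^2\Bigl(\frac{c^3}{12}+x\Bigr).\tag{8}$$

*Proof.* Write $[\tilde z,\tilde w]=\hbar\tilde y+\hbar^2u$ with $u\in B^*$. By (6),
$$\bar\nabla[\tilde z,\tilde w]=\hbar^2(p_y+\bar\nabla u).$$

We compute the same expression from $\nabla[\tilde z,\tilde w]=[\nabla\tilde z,\nabla\tilde w]$. The terms involving $q_z$ and $q_w$ vanish, because $z^\circ$ and $w^\circ$ are central in $(B\otimes B)^*$. Using Lemma 2.2, we are left with
$$\begin{aligned}
\bar\nabla[\tilde z,\tilde w]&=\hbar[\tilde z^\circ,\tilde p_w]-\hbar[\tilde w^\circ,\tilde p_z]+\hbar^2[p_z,p_w]\\
&=\hbar^2\bigl(d_z(p_w)-d_w(p_z)+[p_z,p_w]\bigr).
\end{aligned}$$
Since $c$ is central and $[a,b]=c$,
$$[p_z,p_w]=\tfrac14\,[c\otimes a-a\otimes c,\;c\otimes b-b\otimes c]=\tfrac14\,(c^2\otimes c+c\otimes c^2).$$
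Thus
$$p_y+\bar\nabla u=d_z(p_w)-d_w(p_z)+\tfrac14(c^2\otimes c+c\otimes c^2).$$

The form $\bar\nabla u$ is symmetric, as $B$ is commutative. The antisymmetric part of the last identity is therefore (7). Its symmetric part is
$$\bar\nabla u=\tfrac14(c^2\otimes c+c\otimes c^2)=\bar\nabla(c^3/12).$$
Hence $u-c^3/12\in\mathfrak g$, which is (8). ∎

## 3. Non-existence of a quantization

### 3.1. Deforming the algebra $A$

**Lemma 3.1.** *There are a $K$-algebra $A_\hbar$, free as a $K$-module, and a morphism $\rho_\hbar:D\to A_\hbar$ whose reduction modulo $\hbar$ is $\rho:B^*\to A$.*

*Proof.* The decomposition (2) is a direct sum of coalgebras. Let $e\in B^*$ be the form that equals the counit on $B_1$ and vanishes on the other $B_n$. It is a central idempotent, and $\rho$ is the projection $B^*\to eB^*=A$.

Since $\hbar$ is nilpotent, $e$ lifts to an idempotent $\tilde e\in D$. Put $E=\tilde eD(1-\tilde e)$. As $e$ is central, $E\subset\hbar D$. Multiplying by $\tilde e$ on the left and by $1-\tilde e$ on the right gives $E=\hbar E$, so $E=0$. In the same way, $(1-\tilde e)D\tilde e=0$.

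Hence $\tilde e$ is central. Set $A_\hbar=\tilde eD$ and $\rho_\hbar(v)=\tilde ev$. The module $A_\hbar$ is a direct summand of a free module over the local ring $K$, so it is free. ∎

### 3.2. End of the proof of the Theorem

By (5), we can write
$$\rho_\hbar(\tilde z)=\hbar z',\qquad\rho_\hbar(\tilde w)=\hbar w'$$
with $z',w'\in A_\hbar$. Let $z_1,w_1\in A$ be the reductions of $z',w'$. Applying $\rho_\hbar$ to Lemma 2.2 gives
$$[z_1,\rho(v)]=\rho(d_zv),\qquad[w_1,\rho(v)]=\rho(d_wv)\qquad(v\in\mathfrak g).\tag{9}$$
By Lemma 1.2, each of $z_1,w_1$ is a linear combination of $a$ and $b$ plus a central element. Consequently
$$[z_1,b],\ [w_1,a],\ [z_1,w_1]\in\mathbf kc,\qquad[z_1,c]=[w_1,c]=0.\tag{10}$$

We first show that $y=d_z(w)$ is zero. Taking $v=w$ in (9) gives $\rho(y)=0$, so $y=\lambda z+\nu w$ for some scalars $\lambda,\nu$. By (3), (9) and (10),
$$(\rho\otimes\rho)\,d_z(p_w)=\tfrac12\bigl([z_1,c]\wedge b+c\wedge[z_1,b]\bigr)=0 .$$
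Similarly, $(\rho\otimes\rho)\,d_w(p_z)=0$. Applying $\rho\otimes\rho$ to (7), we get
$$c\wedge(\lambda a+\nu b)=0\quad\text{in }A\otimes A .$$
Hence $\lambda=\nu=0$.

Now apply $\rho_\hbar$ to (8). Since $y=0$ and $A_\hbar$ is free over $K$, the coefficient of $\hbar^2$ gives
$$[z_1,w_1]=\frac{c^3}{12}+\rho(x)\quad\text{in }A .$$
By (5) and (10), both $[z_1,w_1]$ and $\rho(x)$ have weight at most $2$. The component of weight $6$ of this identity says that $c^3=0$ in $A$, contradicting (5).

So $B$ has no quantization modulo $\hbar^3$. Together with Proposition 1.1, this proves the Theorem. ∎

**Remark 3.2.** The argument allows any deformation of the tangent Lie bialgebra, since the maps $d_z,d_w$ and the vector $x$ are left arbitrary. It does not apply to $R$, because $z$ and $w$ restrict to nonzero forms on $R_1$.

### 3.3. Relation with coboundary brackets

The obstruction uses central elements with nonzero cobracket. In a coboundary Lie bialgebra, $\delta(x)=[r,x^\circ]$ vanishes on the center. So $\mathfrak g$ is not coboundary, and this obstruction cannot arise for the Lie bialgebras of [EH].

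For quasitriangular $r$ there is no obstruction at all. Etingof and Kazhdan [EK1] construct $J\in U(\mathfrak g)^{\otimes2}[[\hbar]]$ such that conjugating the coproduct of $U(\mathfrak g)[[\hbar]]$ by $J$ quantizes $\mathfrak g$. Dually, one keeps the coproduct of $\mathcal O(G)$ and twists its product by left and right invariant differential operators. These operators preserve every subcoalgebra. Hence every sub-bialgebra of $\mathcal O(G)$ is quantized along with $\mathcal O(G)$. The Theorem shows that this property fails for general Poisson groups, even for finitely generated sub-bialgebras that are closed under the bracket.
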